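# Connected, envy-free and proportional cake cutting by a bounded protocol

Claude

*Autonomous unpublished manuscript*

**Abstract.** For three or more agents, no finite protocol divides a whole cake into connected pieces without envy. We show that this impossibility disappears if an arbitrarily small amount of cake may be discarded. For every $n$ and $\varepsilon>0$, a deterministic protocol with a bounded number of Robertson–Webb queries gives each of $n$ agents one interval. The allocation is exactly envy-free, every agent gets value at least $1/n$, and every agent values the discarded cake at most $\varepsilon$. This settles the problem of connected, envy-free and proportional division with free disposal, which was open for every $n\ge4$.

## 1. The problem and the results

The cake is $[0,1]$. Each of $n\ge2$ agents has a nonatomic probability measure $v_i$, and we write $F_i(x)=v_i([0,x])$. A protocol may ask two kinds of *Robertson–Webb queries*:

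- An evaluation query returns $v_i([x,y])$.
- A cut query, given $x$ and a feasible value $\alpha$, returns some $y$ with $v_i([x,y])=\alpha$.

As usual, only queries are counted. An *allocation* gives each agent $i$ one closed interval $I_i$, with pairwise disjoint interiors. The rest of the cake is discarded. The allocation is *envy-free* if $v_i(I_i)\ge v_i(I_j)$ for all $i,j$, and *proportional* if $v_i(I_i)\ge1/n$ for all $i$.

### Previous results

Stromquist [St] proved that for $n\ge3$ no finite protocol finds an envy-free allocation that discards nothing. Segal-Halevi, Hassidim and Aumann [SHA] therefore allowed disposal and studied the share that a bounded envy-free protocol can guarantee. Identical valuations show that $1/n$ is an upper bound.

| Agents | Guaranteed share | Source |
|---|---|---|
| $3$ | $1/3$ | [SHA] |
| $4$ | $1/7$ | [SHA] |
| $n$ | $1/2^{n-1}$ | [SHA] |
| $n$ | $1/(3n)$ | Aziz and Mackenzie [AM] |
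| $n$ | $\mathbf{1/n}$ | **Theorem 1** |

These works left open whether the share $1/n$ is attainable for $n\ge4$. To my knowledge, no finite protocol attaining it was known even for four agents.

For *disconnected* pieces, the query complexity of envy-free division has recently been reduced to single exponential [YB] and then to polynomial [MS1, FH, Az]. For connected pieces, recent work such as [MS2] concerns *approximate* envy-freeness. I know of no improvement on the earlier shares in the table.

### New results

**Theorem 1.** There is an absolute constant $C$ such that, for all $n\ge2$ and $0<\varepsilon\le1$, a deterministic protocol with at most $(Cn/\varepsilon)^{n-1}$ queries finds a connected allocation that

1. is exactly envy-free,
2. is proportional, and
3. discards cake worth at most $\varepsilon$ to each agent.

In particular, $2^{n\log_2 n+O(n)}$ queries suffice for a connected, envy-free and proportional allocation.

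By [St], $\varepsilon$ cannot be replaced by $0$ when $n\ge 3$. A polynomial dependence on $1/\varepsilon$ is also necessary in general. Attaching each discarded gap to a neighbouring piece gives a complete connected allocation with additive envy at most $\varepsilon$, and finding one requires $\Omega(\varepsilon^{-1/3})$ queries for each fixed $n\ge7$ [MS2].

A slightly smaller share can be had with far fewer queries. Call the valuations *hungry* if every $F_i$ is strictly increasing.

**Theorem 2.** For $0<\varepsilon<1$, a deterministic protocol with $n^{O(\varepsilon^{-1}\log n)}$ queries finds a connected, exactly envy-free allocation in which every agent gets at least $(1-\varepsilon)/n$.

Both theorems hold for arbitrary nonatomic valuations. **Sections 2–5 assume hungry valuations**, and Section 6 removes this assumption. With hungry valuations, cuts are unique. A cut measured leftwards from $y$ can then be made by cutting from $0$ at value $F_i(y)-\alpha$.

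The proof of Theorem 1 is self-contained apart from textbook theorems. Theorem 2 also uses a subroutine of Aziz [Az], stated in Section 3.

### The idea

The starting point is the knife rule of Arunachaleswaran, Barman, Kumar and Rathi [ABKR]. Each agent has a personal target, and a knife stops as soon as the piece reaches somebody's target. Every piece is then worth at most her target to every agent, which controls envy. Counting the pieces and gaps then bounds the shares.

In [ABKR], an agent's target is slightly above her current value, and a gap may be worth as much as a piece. The resulting partial allocation has small positive envy and shares of about $1/(2n)$.

We keep the rule but choose the targets by a fixed-point argument, so that every agent receives *exactly* her target. We also arrange that each piece has one endpoint on a grid fixed in advance, and that no gap contains a grid point. The second property gives proportionality. The first leaves only one unknown endpoint per piece, and these endpoints can be found exactly by trimming.

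Combining a fixed point with a matching argument goes back to Woodall [Wo] and Gale [Ga]. Rounding knives to a grid is in the spirit of Bilò et al. [B+].

## 2. Anchoring the pieces to a grid

A *grid* is a finite set $G=\{0=g_0<g_1<\dots<g_p=1\}$. Its *cells* are the $p$ intervals between consecutive points. The *hull* of an interval is the smallest interval containing it that has both endpoints in $G$.

The next lemma is the main step. Theorem 1 uses it with $s=n$, and Theorem 2 with $s>n$.

**Lemma 3 (anchoring).** Let $s\ge1$ be an integer, and let $G$ have at least $s$ cells. There are

- targets $\theta_1,\dots,\theta_n>0$,
- families $\mathcal J_1,\dots,\mathcal J_s$, each consisting of one or two nondegenerate closed subintervals of $[0,1]$, and
- weights $y_{J,i}\ge0$ for these intervals $J$ and all agents $i$,

with the following properties.

**(a)** Each $J$ has an endpoint in $G$. Also $v_i(J)\le\theta_i$ for all $i$, with equality whenever $y_{J,i}>0$.

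**(b)** For each $k$ we have $\sum_{J\in\mathcal J_k}\sum_i y_{J,i}=1$. For each $i$ we have $\sum_J y_{J,i}=s/n$.

**(c)** For every choice of $J_1\in\mathcal J_1,\dots,J_s\in\mathcal J_s$, the hulls of the $J_k$ have disjoint interiors, and $G\subseteq J_1\cup\dots\cup J_s$.

**Proof.** Extend the cake to $[0,\infty)$ by putting $F_i(x)=x$ for $x\ge1$. Extend the grid to $\hat G=G\cup\{2,3,\dots\}$. In this proof, $\lfloor x\rfloor$ and $\lceil x\rceil$ denote rounding down and up to $\hat G$.

*Step 1: the knife rule.* For $\theta\in[0,2]^n$ and $x\ge0$, put
$$R(x,\theta)=\min_i F_i^{-1}\bigl(F_i(x)+\theta_i\bigr),\qquad J(x,\theta)=[x,R(x,\theta)].$$
The function $R$ is jointly continuous and strictly increasing in $x$, and $x\le R(x,\theta)\le x+3$.

Every agent satisfies $v_i(J(x,\theta))\le\theta_i$, and at least one satisfies it with equality. Let $W(x,\theta)$ be the set of probability vectors supported on the agents with equality. The correspondence $W$ has nonempty convex values and a closed graph.

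*Step 2: interpolating between anchored pieces.* Let
$$A(\theta)=\{a\ge0:\ a\in\hat G\ \text{ or }\ R(a,\theta)\in\hat G\}.$$
This set contains $\hat G$ and is locally finite. Every $x\ge0$ can be written as
$$x=\lambda a+(1-\lambda)b,\qquad 0\le\lambda\le1,\tag{1}$$
where $a\le b$ belong to $A(\theta)$ and no point of $A(\theta)$ lies strictly between them.

The probability distribution with weight $\lambda$ at $a$ and $1-\lambda$ at $b$ is determined by $(x,\theta)$. In particular, it is concentrated at $x$ when $x\in A(\theta)$. Call the points of its support the *representatives* of $x$.

Every representative $c$ of $x$ satisfies
$$\lfloor x\rfloor\le c\le\lceil x\rceil,\qquad
\lfloor R(x,\theta)\rfloor\le R(c,\theta)\le\lceil R(x,\theta)\rceil.\tag{2}$$
This is trivial if $x\in A(\theta)$. Otherwise $a<x<b$, and (2) holds because neither $(a,b)$ nor its image under $R(\cdot,\theta)$ meets $\hat G$.

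Using (1), define
$$Y(x,\theta)=\lambda W(a,\theta)+(1-\lambda)W(b,\theta).$$
This is a nonempty convex set of probability vectors.

We check that $Y$ has a closed graph. Suppose $(x^t,\theta^t)\to(x,\theta)$ and
$$\lambda^tq^t+(1-\lambda^t)\bar q^t\to y,$$
where $a^t,b^t,\lambda^t$ are as in (1), $q^t\in W(a^t,\theta^t)$ and $\bar q^t\in W(b^t,\theta^t)$. All these sequences are bounded, so along a subsequence they converge to limits $a,b,\lambda,q,\bar q$. By continuity, $a,b\in A(\theta)$, $q\in W(a,\theta)$, $\bar q\in W(b,\theta)$ and $x=\lambda a+(1-\lambda)b$.

It remains to exclude a point $c\in A(\theta)$ with $a<c<b$.

- If $c\in\hat G$, then $c\in A(\theta^t)\cap(a^t,b^t)$ for large $t$.
- If $R(c,\theta)=g\in\hat G$, then $R(a^t,\theta^t)<g<R(b^t,\theta^t)$ for large $t$. The intermediate value theorem gives a point of $A(\theta^t)$ in $(a^t,b^t)$.

Both cases contradict the choice of $a^t,b^t$. Hence $y\in Y(x,\theta)$.

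*Step 3: starting the next piece.* For $r\notin\hat G$, let $U(r)=\{\lceil r\rceil\}$. For $r\in\hat G$, let $U(r)$ be the closed cell with left endpoint $r$. The correspondence $U$ has nonempty convex values and a closed graph. Whenever $x\in U(r)$,
$$\lceil r\rceil\le\lfloor x\rfloor,\quad\text{and}\quad
\bigl[\lfloor r\rfloor,\lceil x\rceil\bigr]\text{ lies in a single cell.}\tag{3}$$

*Step 4: the fixed point.* The variables are $\theta\in[0,2]^n$ and, for $k=1,\dots,s$, a position $x_k\in[0,4(k-1)]$ and a probability vector $y_k\in\mathbb R^n$. In particular $x_1=0$. Put
$$r_k=R(x_k,\theta),\qquad z_i=\sum_k y_{k,i},\qquad
\Lambda=\frac{2s}{1-g_{s-1}},$$
and
$$f_i=z_i-\frac sn+\Lambda(1-r_s).$$
Kakutani's theorem gives a solution of the system
$$x_{k+1}\in U(r_k)\ \ (k<s),\qquad y_k\in Y(x_k,\theta),\qquad
\theta_i=\min\{2,\max\{0,\theta_i+f_i\}\}.$$
The domain is preserved because $U(r_k)\subseteq[0,x_k+4]$. The last equation says that $f_i\le0$ if $\theta_i=0$, that $f_i=0$ if $0<\theta_i<2$, and that $f_i\ge0$ if $\theta_i=2$.

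Suppose some $\theta_i=0$. Then $r_k=x_k$ for every $k$, and induction gives $x_k\le g_{k-1}$. Thus $f_i\ge-s/n+2s>0$, a contradiction.

So all targets are positive and all $f_i\ge0$. Since $\sum_i z_i=s$, we have $\sum_i f_i=n\Lambda(1-r_s)$. Therefore $r_1\le\dots\le r_s\le1$. Define
$$\mathcal J_k=\{J(c,\theta):c\text{ is a representative of }x_k\}.$$
These intervals are nondegenerate, and by (2) they lie in $[0,1]$.

Suppose some $\theta_i=2$. An agent with target $2$ attains it on none of these intervals, so her coordinate of $z$ is $0$. Thus $f_i\ge0$ gives $\Lambda(1-r_s)\ge s/n$. Every agent $j$ with $\theta_j<2$ has $f_j=0$, and therefore $z_j\le0$. This makes $z=0$, a contradiction.

Consequently all $f_i=0$. Summing gives $r_s=1$, and then $z_i=s/n$ for every $i$.

*Step 5: conclusion.* Split each $y_k$ among the intervals of $\mathcal J_k$ as in the definition of $Y$. This gives weights satisfying (a) and (b).

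Choose any $J_k\in\mathcal J_k$. By (2), the hull of $J_k$ lies in $[\lfloor x_k\rfloor,\lceil r_k\rceil]$. By (3), these hulls have disjoint interiors. Since $x_1=0$ and $r_s=1$, (2) shows that $J_1$ starts at $0$ and $J_s$ ends at $1$. By (2) and (3), the open gap between $J_k$ and $J_{k+1}$ lies in one cell, so it contains no grid point. This proves (c). ∎

The *$s$-quantiles* of agent $i$ are the points $F_i^{-1}(j/s)$ for $j=0,\dots,s$.

**Lemma 4.** If $s$ intervals cover the $s$-quantiles of an agent, she values one of them at least $1/s$.

**Proof.** One of the $s$ intervals contains two of the $s+1$ quantiles. ∎

## 3. Exact trimming

A *frame* is a nondegenerate interval with one endpoint designated as its *anchor*. To trim it to length $t$ is to keep the subinterval of length $t$ that contains the anchor.

Given $N$ frames and $N$ agents, a vector of lengths is *envy-free* if the trimmed frames can be assigned bijectively so that each agent holds one of her favourites.

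**Lemma 5.** There is a coordinatewise greatest envy-free length vector. It leaves at least one frame whole, and it can be found with $O(N^4 4^N)$ queries.

This lemma is not new. It is a form of the extremal equilibrium theorem for assignment markets [DG, AJM], and of the trimming routines in [AM, YB, Ps, Az]. We include a proof to keep Theorem 1 self-contained.

**Proof.** Call an envy-free vector *certified* if, for some envy-free assignment, the frames can be ordered so that each is either whole or a favourite of the holder of an earlier frame. The first frame in such an order is whole.

*A certified vector exists.* The envy-free vectors form a compact set containing $0$. Choose one, $t$, with the largest coordinate sum, and fix an envy-free assignment. List the whole frames. Then repeatedly append any unlisted favourite of the holder of a listed frame.

Suppose a nonempty set $K$ of frames remains unlisted, and let $S$ be the set of their holders. No frame in $K$ is whole or a favourite of an agent outside $S$. So for some $\delta>0$, each can be lengthened by up to $\delta$ without causing envy outside $S$.

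Consider extensions $d\in\mathbb R_{\ge0}^K$ with $\sum_k d_k=\delta$, and probability vectors $q_i$ on $K$ for $i\in S$. Call $\sum_{i\in S}q_{ik}$ the *demand* for frame $k$. By Kakutani's theorem, we can choose these so that

- each $q_i$ is supported on $i$'s favourites in $K$ at lengths $t+d$, and
- $d$ is supported on frames of minimum demand.

Let $P$ be the support of $d$. The original holder of a frame in $P$ now strictly prefers it to every frame outside $P$. So the total demand on $P$ is at least $|P|$, and the minimum demand is at least $1$. The total demand on $K$ is $|K|$, so every demand equals $1$.

The matrix $(q_{ik})$ is thus doubly stochastic, and by Birkhoff's theorem its support contains a perfect matching. Reassign $K$ according to this matching. No agent of $S$ loses value, so none envies a frame outside $K$. Hence $t+d$ is envy-free, contradicting the choice of $t$.

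*A certified vector is greatest.* Let $t$ be certified and $t'$ envy-free. Suppose $E=\{k:t'_k>t_k\}$ is nonempty. The first frame of $E$ in the certifying order is not whole under $t$. It is therefore a favourite of an agent who holds a frame outside $E$.

That agent and the $|E|$ holders of frames in $E$ all have a strictly larger maximum value under $t'$ than under $t$. So under $t'$, all $|E|+1$ of them must hold frames in $E$. This is impossible.

*Computation.* For a set $S$ of agents and an equally large set $K$ of frames, let $t(S,K)$ be the greatest envy-free vector. We compute these vectors in order of increasing size.

Let $k$ be the last frame in a certifying order for $t(S,K)$, and let $i$ be its holder. Deleting both leaves a certified vector, which must be $t(S\setminus\{i\},K\setminus\{k\})$. Frame $k$ is whole or a favourite of some other agent. Its length is therefore the largest at which no agent of $S\setminus\{i\}$ strictly prefers it to her best remaining frame.

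Try this construction for each pair $(i,k)\in S\times K$, test the result for envy-freeness, and keep the greatest vector that passes. Each trial takes $O(N^2)$ queries, and there are at most $4^N$ pairs $(S,K)$. ∎

For Theorem 2 we need a faster routine.

**Theorem A (Aziz [Az], certified trimming).** Given $N$ intervals and $N$ agents with finite, nonatomic, hungry valuations, a deterministic protocol finds the greatest envy-free vector of suffix lengths with $O(N^5\log N)$ queries.

This also applies to overlapping or repeated frames. Lay out disjoint virtual copies, reflected where necessary so that each anchor is on the right, and simulate the queries on the original cake.

## 4. Proof of Theorem 1

Put $m=n\lceil1/\varepsilon\rceil$. A *layout* on a grid $G$ consists of $n$ frames that have endpoints in $G$, have disjoint interiors, and together cover $G$.

**Protocol.**

1. Ask every agent for her $m$-quantiles. Let $G$ be the set of all these points.
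2. For each layout on $G$, compute its greatest envy-free trimming by Lemma 5.
3. Output a trimming that still covers $G$, with an envy-free assignment.

**Some layout succeeds.** The grid has at least $m\ge n$ cells, so Lemma 3 applies with $s=n$. By (b), the matrix with entries $\sum_{J\in\mathcal J_k}y_{J,i}$ is doubly stochastic. A perfect matching in its support gives each agent $i$ an interval $I_i$ with $y_{I_i,i}>0$, using exactly one interval from each family. By (a),
$$v_i(I_i)=\theta_i\ge v_i(I_j)\qquad\text{for all }i,j.$$

Take the hull of each $I_i$, anchored at an endpoint of $I_i$ that lies in $G$. By (c), these frames form a layout, and the $I_i$ are an envy-free trimming of it that covers $G$. The greatest envy-free trimming of this layout contains these intervals, so it also covers $G$.

**The output is correct.** It is envy-free by construction. It covers every agent's $n$-quantiles, because $n$ divides $m$. By Lemma 4, each agent values some allocated interval at least $1/n$. By envy-freeness, she values her own interval at least as much.

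The output covers $0$ and $1$, so the discarded cake consists of at most $n-1$ open gaps. No gap contains an $m$-quantile of any agent. Each agent therefore values the discarded cake at most $(n-1)/m\le\varepsilon$.

**The number of queries.** Step 1 takes $O(nm)$ queries. A layout is determined by three choices:

- the right endpoints of its first $n-1$ frames;
- whether each later frame starts at the preceding right endpoint or at the next grid point;
- the $n$ anchors.

There are at most $nm$ interior grid points, so the number of layouts is at most
$$\binom{nm}{n-1}2^{2n-1}\le(2em)^{n-1}2^{2n-1}.$$
Each layout costs $O(n^44^n)$ queries, and $m\le2n/\varepsilon$. The total is at most $(Cn/\varepsilon)^{n-1}$ for an absolute constant $C$. The additional factor $O(n)$ from Section 6 is absorbed into $C$. ∎

The protocol never computes the fixed point. Lemma 3 serves only to show that the search succeeds.

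## 5. Proof of Theorem 2

If $\varepsilon<1/n$, use Theorem 1 with waste parameter $1$, which takes $n^{O(n)}$ queries. Otherwise put
$$s=n+\lfloor\varepsilon n\rfloor,\qquad M=\lceil8s/\varepsilon\rceil,$$
and let $L$ be the least integer with $(1+\varepsilon/4)^L>n$. Then
$$s/n\ge1+\varepsilon/2,\qquad 1/s\ge(1-\varepsilon)/n,\qquad
M=O(n^2),\qquad L=O(\varepsilon^{-1}\log n).$$
We apply Lemma 3 to a finite model of the valuations. The $s-n$ spare families will compensate for the model's errors.

**Step 1: build a model.** Let $G$ consist of all agents' $s$-quantiles, and put $T_0=\{1/s\}$.

For $\ell=0,\dots,L-1$, find every subinterval $I$ of the cake that has an endpoint in $G$ and satisfies $v_i(I)\in T_\ell$ for some $i$. Form $T_{\ell+1}$ by adding all agents' values of these intervals to $T_\ell$. Record every $F_j$ at all their endpoints and at all points of $G$.

Since $|T_{\ell+1}|\le(1+2n^2|G|)|T_\ell|$ and $|G|=O(n^2)$, this takes $n^{O(L)}$ queries.

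Interpolate the recorded values linearly to obtain hungry valuations $\tilde v_i$. Apply Lemma 3 to $\tilde v$, $G$ and $s$, which needs no queries. Lemma 4 gives $\theta_i\ge1/s$ for every $i$.

For each resulting interval $J$, put $w_J=\sum_i y_{J,i}$. Let $H_J$ be its hull, anchored at an endpoint of $J$ in $G$.

**Step 2: trim with the true valuations.** Form an auxiliary trimming instance with $M$ copies of each true agent and $\lfloor Mw_J\rfloor$ copies of each frame $H_J$. There are at most $2s$ intervals $J$, so the number $N$ of frames satisfies
$$Mn\le Ms-2s\le N\le Ms.$$
Add $N-Mn$ dummy agents, each valuing a trimmed frame by the fraction of its length that is kept.

Compute the greatest envy-free trimming by Theorem A, using $n^{O(1)}$ queries, and fix an envy-free assignment. Some frame is whole by Lemma 5, so every dummy holds a whole frame. All copies of agent $i$ receive the same value, which we call $u_i$.

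**Claim.** For every $i$ we have $u_i\ge1/s$.

*Proof.* For $0\le\ell\le L$, define
$$\theta_i^\ell=\max\{t\in T_\ell:t\le\theta_i\},\qquad
S_\ell=\{i:u_i<\theta_i^\ell\}.$$
We must show that $S_0$ is empty.

Suppose $\ell<L$, $i\in S_\ell$ and $y_{J,i}>0$. Then
$$v_i(H_J)=\tilde v_i(H_J)\ge\tilde v_i(J)=\theta_i\ge\theta_i^\ell.$$
So $H_J$ has a trimming $I$ with $v_i(I)=\theta_i^\ell$. This interval was recorded in Step 1, so all true and model values agree on it.

The intervals $I$ and $J$ are trimmings of the same frame, and $\tilde v_i(I)\le\tilde v_i(J)$. Hence $I\subseteq J$, and $v_j(I)=\tilde v_j(I)\le\theta_j$ for every $j$. Since $v_j(I)\in T_{\ell+1}$, it follows that
$$v_j(I)\le\theta_j^{\ell+1}\qquad\text{for every }j.$$

Because $u_i<v_i(I)$, envy-freeness forces every copy of $H_J$ to be trimmed to a proper subinterval of $I$. Its holder is therefore not a dummy. It is a copy of an agent $j$ with $u_j<v_j(I)\le\theta_j^{\ell+1}$, that is, with $j\in S_{\ell+1}$.

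By Lemma 3(b), the intervals $J$ with $y_{J,i}>0$ for some $i\in S_\ell$ have total weight at least $(s/n)|S_\ell|$. Counting the holders of their frames gives, for nonempty $S_\ell$,
$$M|S_{\ell+1}|\ \ge\ M\frac sn|S_\ell|-2s\ \ge\ M(1+\varepsilon/4)|S_\ell|.$$
If $S_0$ were nonempty, we would get $|S_L|>n$. This proves the claim.

**Step 3: select disjoint pieces.** Form a bipartite multigraph on the $n$ agents and the $s$ families. Include an edge $(i,k)$ for each copy of agent $i$ that holds a copy of some $H_J$ with $J\in\mathcal J_k$.

Every agent has degree $M$, and every family has degree at most $M$. By Hall's theorem, some matching covers all agents. Give each agent the trimmed frame on her matched edge.

These intervals come from different families, so their interiors are disjoint by Lemma 3(c). Agent $i$ values her own interval at $u_i$ and every other at most $u_i$. Finally, $u_i\ge1/s\ge(1-\varepsilon)/n$. ∎

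## 6. Removing the hungriness assumption

We break ties with infinitesimals, a device also used in [AM].

**Lemma 6.** Suppose a deterministic protocol uses at most $Q$ queries on every hungry instance, and its output satisfies a fixed finite system of weak linear inequalities in the numbers $v_i(I_j)$. Then the same guarantee can be achieved on every nonatomic instance with $O(n(Q+n))$ queries, whichever valid answers the cut queries return.

**Proof.** On a hungry instance, reparametrize the cake by $F_1$ and describe a point $x$ by the vector $w=(F_1(x),\dots,F_n(x))$. A *request* $(i,\alpha)$ asks for the vector with $w_i=\alpha$. Each query and each output endpoint can be replaced by $O(1)$ requests.

Call a list of answers in $[0,1]^n$ *consistent* if each has its requested coordinate, and any two are equal or strictly ordered in the same direction in every coordinate. We always include $(0,\dots,0)$ and $(1,\dots,1)$ in the list. By linear interpolation, every consistent list comes from a hungry instance. So the protocol is correct on every consistent list.

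The protocol is a finite collection of functions of earlier answers. Its correctness on consistent lists is a first-order statement about these functions. By Łoś's theorem, it remains correct over a nonprincipal ultrapower of $\mathbb R$ indexed by $\mathbb N$. This ordered field contains a positive infinitesimal $\delta$. Write $\operatorname{st}$ for the standard part.

Now take an arbitrary instance, and run the protocol over this field. For each answer $w$, we maintain a real point $x(w)$ with
$$F_j(x(w))=\operatorname{st}(w_j)\qquad\text{for all }j,$$
such that the map $w\mapsto x(w)$ is nondecreasing. The two initial vectors map to $0$ and $1$.

Consider a request $(i,\alpha)$. If an earlier vector has $w_i=\alpha$, return it. Otherwise $w_i^-<\alpha<w_i^+$ for two consecutive earlier vectors $w^-$ and $w^+$.

Ask agent $i$ to cut from $0$ at value $\operatorname{st}(\alpha)$. Let $x$ be the point of $[x(w^-),x(w^+)]$ nearest to her answer. By monotonicity, $F_i(x)=\operatorname{st}(\alpha)$. Evaluate all the $F_j(x)$ and set $w_i=\alpha$. For $j\ne i$, choose $w_j\in(w_j^-,w_j^+)$ with standard part $F_j(x)$. One of
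$$F_j(x),\qquad w_j^-+\delta,\qquad w_j^+-\delta,\qquad (w_j^-+w_j^+)/2$$
is a valid choice. Return $w$ and put $x(w)=x$.

The answers remain consistent, so the protocol's output satisfies its guarantee. Replace each output endpoint $w$ by $x(w)$. This preserves the weak order of the endpoints, and taking standard parts preserves weak linear inequalities. Each request costs $O(n)$ real queries. ∎

All guarantees in Theorems 1 and 2 have the required form, so both theorems hold as stated.

For Theorem 1 the simulation is explicit. That protocol only adds, subtracts and compares answers and rational constants. Every number therefore has the form $\alpha+\beta\delta$ and can be stored as a pair of reals, ordered lexicographically.

## 7. What remains open

Theorem 1 determines the best share that a bounded, connected, envy-free protocol can guarantee: it is $1/n$ for every $n$, even with arbitrarily little waste. It does not determine the optimal number of queries. In particular, I do not know whether polynomially many queries in $n$ suffice for the share $1/n$.
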